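\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}

\begin{document}

\title{Lower bounds for the distance Ramsey number\\ in fixed and growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_D(s,s,d)$ be the least $n$ such that every $n$-vertex graph or its complement has an induced $s$-vertex subgraph realizable as a unit distance graph in $\R^d$. Put $m=s/(2[d/2])$. Kupavskii, Raigorodskii and Titova proved that $R_D(s,s,d)\ge 2^{(1-o(1))m}$ for fixed $d$. We prove lower bounds of order $2^m$ for $d=4$, $m^{1/4}2^m$ for even $d\ge 6$, and $m^{1/4}2^{m-O(m^{1/3}/d)}$ for odd $d\ge5$. All constants are absolute, and $d$ may be as large as a constant times $s/\log s$. Up to the constants, these bounds are the best that the random graph $G(n,1/2)$ can give.
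\end{abstract}

\section{Introduction}

This paper concerns a Ramsey problem in which independent sets are replaced by graphs that can be drawn in $\R^d$ with edges of unit length. Logarithms are binary, and $[x]$ is the integer part of $x$.

\begin{defin}
{\rm A} distance graph {\rm in $\R^d$ is a graph whose vertices are distinct points of $\R^d$ and whose edges all have length $1$. Points at distance $1$ need not be adjacent.}
\end{defin}

The basic example is due to Lenz (see \cite{E60}). Take $[d/2]$ concentric circles of radius $1/\sqrt2$ in mutually orthogonal planes. Points of different circles are at distance $1$, so every $[d/2]$-partite graph is isomorphic to a distance graph in $\R^d$. We call circles of radius $1/\sqrt2$ \emph{special}.

\begin{defin}
{\rm The} distance Ramsey number {\rm $R_D(s,t,d)$ is the least $n$ with the following property: whenever $G$ has $n$ vertices, some $s$ vertices of $G$ or some $t$ vertices of $\bar G$ induce a graph isomorphic to a distance graph in $\R^d$.}
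\end{defin}

For the classical Ramsey number and large $s$ it is known that
$$
\frac{\sqrt2}{e}(1+o(1))\,s2^{s/2}\le R(s,s)\le (4-\eps)^s,\qquad \eps>0 .
$$
The upper bound was proved by Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}. The lower bound of Spencer \cite{Sp} is still the best known. Kupavskii, Raigorodskii and Titova obtained the following analogue.

\begin{theorem}[\cite{KRT}]\label{T:old}
For every fixed $d\ge4$,
$$
R_D(s,s,d)\ge 2^{\left(\frac1{2[d/2]}-o(1)\right)s}.
$$
\end{theorem}

They also showed that for $2\le d\le s$
\begin{equation}\label{upper}
R_D(s,s,d)\le d\cdot R\left(\left\lceil \frac{s}{[d/2]}\right\rceil,\left\lceil \frac{s}{[d/2]}\right\rceil\right).
\end{equation}
Alon and Kupavskii \cite{AK} remarked that the factor $d$ can be replaced by an additive term $2s$. They also counted the patterns of unit distances formed by $s$ points of $\R^d$. For fixed $d$, this count can be combined with the bounds of Erd\H os \cite{E67} and of Erd\H os and Pach \cite{EP} on the number of unit distances. The loss in the exponent of Theorem \ref{T:old} then becomes $O_d(\log s)$ for even $d$ and $O_d(s^{1/3})$ for odd $d$.

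For growing $d$, the closest work is that of Alon, Balla, Gishboliner, Mond and Mousset \cite{ABGMM}, which builds on Golovnev, Regev and Weinstein \cite{GRW}. It shows that the least dimension in which $G(n,1/2)$ is a distance graph is typically $\Theta(n/\log n)$. Applied to $R_D(s,s,d)$, that argument loses a constant factor in the exponent.

Our main result removes the loss in even dimensions, gains a power of $s/d$ when $d\ge6$ is even, and is uniform in $d$.

\begin{theorem}\label{T:main}
There are absolute constants $\alpha,\beta,\gamma>0$ with the following property. Let $s\ge2$, $4\le d\le \gamma s/\log s$ and $m=\frac{s}{2[d/2]}$. Then
\begin{equation}\label{main}
R_D(s,s,d)\ge
\begin{cases}
\alpha\,2^{m}, & d=4,\\
\alpha\, m^{1/4}\,2^{m}, & d\ge6\text{ even},\\
\alpha\, m^{1/4}\,2^{m-\beta m^{1/3}/d}, & d\text{ odd}.
\end{cases}
\end{equation}
\end{theorem}

For $\gamma s/\log s<d\le s$, inequality (\ref{upper}) gives $s\le R_D(s,s,d)\le s^{O(1)}$. So the theorem covers every $d\ge 4$ for which the growth is superpolynomial.

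The proof rests on a stability and counting theorem that does not involve the dimension. For a finite set $X$ in a Euclidean space put
$$
M_X=\bigl(1-|x-y|^2\bigr)_{x,y\in X},
$$
and let $\rk X$ be the rank of this matrix. Let $F(X)$ be the graph on $X$ formed by the pairs that are \emph{not} at distance $1$, and let $f(X)$ be its number of edges. Put $\Gamma(x)=\{y\in X:|x-y|\ne1\}$ and $D_x=|\Gamma(x)|$. Note that $x\in\Gamma(x)$.

\begin{defin}
{\rm Let $N=|X|\ge1$, $r=\rk X$ and $\mu=N/r$. The set $X$ is} balanced {\rm if $|Y|\le\mu\rk Y$ for all $Y\subseteq X$. Its} defect {\rm is}
$$
t=r+\Bigl\lceil \frac1\mu\sum_{x\in X}|D_x-2\mu|\Bigr\rceil .
$$
\end{defin}

\begin{theorem}\label{T:tool}
There is an absolute constant $K_0$ such that the following holds whenever $\mu=N/r\ge100$. Let $X$ range over the balanced sets, in all dimensions, of size $N$, rank $r$ and defect $t$. Then:

{\rm(a)} $f(X)\ge \mu N+\mu t/2-4N$;

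{\rm(b)} some special circle contains at least $2\mu(1-K_0t/N)$ points of $X$;

{\rm(c)} at most $N!\,\mu^{-N/4}\,2^{6N}N^{K_0t}$ graphs on $\{1,\dots,N\}$ are isomorphic to one of the graphs $F(X)$.
\end{theorem}

The idea of passing to a principal submatrix with a sparse basis comes from \cite{GRW}. The use of $M_X$ and of zero patterns with such a basis comes from \cite{ABGMM}. The new points are the sharp leading term in (a), the circle in (b), and the resulting precision of (c).

Theorems \ref{T:tool} and \ref{T:main} are proved in Sections \ref{sec2} and \ref{sec3}, respectively. Section \ref{sec4} is devoted to the following converse.

\begin{prop}\label{P:sharp}
There are absolute constants $\alpha',\beta'>0$ with the following property. Let $s,d$ be as in Theorem \ref{T:main}, and let $n$ be at least the right-hand side of {\rm(\ref{main})} with $\alpha',\beta'$ in place of $\alpha,\beta$. Then, with probability tending to $1$ as $s\to\infty$, the graph $G(n,1/2)$ has an induced $s$-vertex subgraph isomorphic to a distance graph in $\R^d$.
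\end{prop}

We do not improve the coefficient $1/(2[d/2])$ in Theorem \ref{T:old}. By (\ref{upper}), that would give an exponential improvement of the lower bound on $R(s,s)$. In fact, for a fixed even $d\ge6$, improving (\ref{main}) by any factor growing faster than $m^{3/4}$ would improve the order of magnitude of Spencer's bound.

\section{Proof of Theorem \ref{T:tool}}\label{sec2}

Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript is shown. For a circle $C$, let $C^*$ be the set of points at distance $1$ from all points of $C$. We start with some geometric facts.

\begin{prop}\label{P:geom}
Let $X\subset\R^d$ be finite.

{\rm(a)} $\rk X\le d+2$. If $X$ lies on a sphere of radius $1/\sqrt2$, then $\rk X\le d$.

{\rm(b)} No three rows of $M_X$ are pairwise proportional.

{\rm(c)} If $|X|=4$ and $X$ does not lie on a special circle, then $\rk X\ge3$.

{\rm(d)} If a circle $C$ has centre $0$, plane $P$ and radius $\rho$, then $C^*=\{z\perp P:|z|^2=1-\rho^2\}$. A point outside $C^*$ is at distance $1$ from at most two points of $C$.
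\end{prop}

\begin{proof}
(a) The matrix $M_X$ is the Gram matrix of the vectors $\varphi(x)=(1,x,|x|^2)\in\R^{d+2}$ for the symmetric bilinear form
$$
\Phi\bigl((a,x,b),(a',x',b')\bigr)=aa'-ab'-a'b+2x\cdot x'.
$$
On the sphere $|x|^2=1/2$ its entries are $2x\cdot y$.

(b) If the rows of two distinct points $x,y$ are proportional, then $(1-|x-y|^2)^2=1$. Hence $1-|x-y|^2=-1$ and the rows are opposite. Three nonzero rows cannot be pairwise opposite.

(c) The form $\Phi$ is positive definite on the hyperplane $b=0$. So the rank is at least $3$ if the four vectors $\varphi(x)$ are independent. Otherwise one of the points satisfies every equation $a+u\cdot x+b|x|^2=0$ satisfied by the other three, so $X$ lies on a line or a circle. On a line we may take $d=1$; then the vectors $\varphi(x)$ span $\R^3$, where $\Phi$ is nondegenerate. On a circle of radius $\rho$ about $0$ the entries are $(1-2\rho^2)+2x\cdot y$, and the vectors $(1,x)$ span $\R^3$. The rank is thus $3$ unless $\rho^2=1/2$.

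(d) For $x\in C$ we have $|z-x|^2=|z|^2+\rho^2-2z\cdot x$. The right-hand side is a nonconstant affine function of $x\in P$ unless $z\perp P$.
\end{proof}

The \emph{zero pattern} of a sequence of polynomials at a point records which of them vanish there.

\begin{theorem}[R\'onyai, Babai, Ganapathy \cite{RBG}]\label{T:RBG}
A sequence of $p$ polynomials of degree at most $\delta$ in $l$ variables has at most $\binom{p\delta+l}{l}\le(p\delta+1)^l$ zero patterns.
\end{theorem}

A unit chord of a special circle subtends a right angle. Hence every component of a distance graph on such a circle has at most four vertices. Let $g(y)$ be the number of graphs on $y$ labelled vertices whose components all have at most four vertices. Its exponential generating function is $\exp(x+x^2/2+4x^3/6+38x^4/24)$. Substituting $x=y^{1/4}$, we get
\begin{equation}\label{g}
g(y)\le y!\,y^{-y/4}e^{4y}\le y!\,y^{-y/4}2^{6y}.
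\end{equation}

For the rest of the section, $X$ is as in Theorem \ref{T:tool} and $M=M_X$. Put $\omega(x)=|D_x-2\mu|$. Weights of sets are sums over their elements, so $\omega(X)\le\mu t$. A \emph{basis} is a set $B\subseteq X$ whose columns form a basis of the column space of $M$. Since $M$ is symmetric, $M_B$ is then invertible and
\begin{equation}\label{factor}
M=M_{X,B}\,M_B^{-1}M_{B,X}.
\end{equation}
Given $B$, we write $a_x=|\Gamma(x)\cap B|$.

\begin{claim}\label{C:basis}
{\rm(i)} For every $w:X\to[0,\infty)$ there is a basis with $w(B)\le w(X)/\mu$.

{\rm(ii)} For every basis we have $a_x\ge1$ for all $x$, with equality for at most $2r$ points. Moreover, $\sum_x\max(a_x-2,0)\le\omega(B)+2r$.
\end{claim}

\begin{proof}
(i) Choose $B$ greedily in order of increasing weight. For $\tau\ge0$ let $Y=\{x:w(x)\le\tau\}$. Then $|B\cap Y|\ge\rk Y\ge|Y|/\mu$, so $|B\setminus Y|\le|X\setminus Y|/\mu$. Integrate this over $\tau$.

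(ii) The rows of $M$ are nonzero, so $a_x\ge1$ by (\ref{factor}). By the same formula, for a given $b\in B$ all rows with $\Gamma(x)\cap B=\{b\}$ are proportional. There are at most two of them by Proposition \ref{P:geom}(b). The last assertion now follows from
$\sum_x(a_x-2)=\sum_{b\in B}(D_b-2\mu)\le\omega(B)$.
\end{proof}

\begin{claim}\label{C:circles}
There is a partition $X=Y_1\cup\dots\cup Y_q\cup Z$ with $q\le r/2$ and $|Z|=O(t)$ such that each $Y_i$ lies on a special circle, $|Y_i|\ge1.5\mu$, and points of different sets $Y_i$ are at distance $1$.
\end{claim}

\begin{proof}
Let $L=\{x:\omega(x)\le0.1\mu\}$. Then $|X\setminus L|\le10t$ and $\sum_{x\notin L}D_x\le21\mu t$. So at most $210t$ points $x$ have $|\Gamma(x)\setminus L|>0.1\mu$. Let $L'$ be $L$ with these points removed. Then $|X\setminus L'|\le220t$, and $|\Gamma(x)\cap L|\ge1.8\mu$ for $x\in L'$.

As long as some special circle $C_i$ contains at least $1.5\mu$ points of $L\setminus(Y_1\cup\dots\cup Y_{i-1})$, let $Y_i$ consist of all these points. Let $Z$ be the rest of $X$ when the process stops. If $x\in Y_j$ and $\Gamma(x)$ met $Y_i$ with $i\ne j$, then Proposition \ref{P:geom}(d) would give $D_x\ge3\mu-4$, which is impossible in $L$. So the matrix of $\bigcup Y_i$ is block diagonal with $q$ blocks of rank $2$, and $q\le r/2$.

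To bound $|Z|$, we count \emph{witnesses}. These are pairs $(v,Q)$ in which $v\in L$ and $Q$ is a four-element subset of $\Gamma(v)\cap L$ that does not lie on a special circle. Let $W$ be their number.

Every $z\in Z\cap L'$ appears in $\Omega(\mu^4)$ witnesses, as $v$ or as an element of $Q$. Indeed, suppose first that $\Gamma(z)$ meets some $Y_i$. By construction $z\notin C_i$. We may take any of the at least $|Y_i|-2$ points $v\in Y_i\cap\Gamma(z)$, and form $Q$ from $z$ and any three of the at least $|Y_i|-2$ points of $Y_i\cap\Gamma(v)$. Suppose instead that $\Gamma(z)\subseteq Z$. Then $\Gamma(z)\cap L$ has at least $1.8\mu$ points, and fewer than $1.5\mu$ of them lie on any special circle. We take $v=z$; each triple in $\Gamma(z)\cap L$ extends to a suitable $Q$ in at least $0.3\mu$ ways. It follows that
\begin{equation}\label{Wlow}
W=\Omega(\mu^4|Z\cap L'|).
\end{equation}

For an upper bound, fix a basis $B_0$ with $\omega(B_0)\le t$. Let $T$ contain each point of $X$ independently with probability $1/\mu$. Take a maximal subset $I\subseteq T$ with independent columns, and extend it by elements of $B_0$ to a basis $B$. By Claim \ref{C:basis}(ii),
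$$
\mathbb E\,|\{x:a_x\ge3\}|\le \mathbb E\,\omega(T)+\omega(B_0)+2r\le4t .
$$
For a witness $(v,Q)$ consider the event
$$
T\cap\Bigl(\Gamma(v)\cup\bigcup_{y\in Q}\Gamma(y)\Bigr)=Q .
$$
Its probability is at least $\mu^{-4}(1-1/\mu)^{10.5\mu}\ge4^{-11}\mu^{-4}$, and for a fixed $v$ these events are disjoint. On this event the columns of $T\setminus Q$ vanish in the rows of $Q$. Hence the columns of $I\cap Q$, restricted to these rows, span the column space of $M_Q$. By Proposition \ref{P:geom}(c), $a_v\ge|I\cap Q|\ge3$. Therefore $4^{-11}\mu^{-4}W\le4t$. Together with (\ref{Wlow}) this gives $|Z|=O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tool}]
(a) Let $Y=\{y:D_y<2\mu\}$ and $w(x)=|\Gamma(x)\cap Y|$. For the basis given by Claim \ref{C:basis}(i),
$$
2|Y|-2r\le\sum_{y\in Y}a_y=w(B)\le\frac1\mu\sum_{y\in Y}D_y .
$$
Thus $\omega(Y)\le2N$. Also $\omega(X)\ge\mu(t-r-1)\ge\mu t-2N$. Hence
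$$
2f(X)=\sum_xD_x-N=2\mu N+\omega(X)-2\omega(Y)-N\ge2\mu N+\mu t-7N .
$$

(b) The largest set $Y_i$ in Claim \ref{C:circles} has at least $(N-|Z|)/(r/2)=2\mu(1-|Z|/N)$ points. If $q=0$, then $N=O(t)$ and the assertion is trivial.

(c) Label $X$ by $1,\dots,N$. We describe $F(X)$ in three steps, using the partition from Claim \ref{C:circles}.

\emph{Pairs inside $Z$.} Choose a basis with $\omega(B)\le t$ and put $U=Z\cup B$. Then $|U|=O(t)$. By Claim \ref{C:basis}(ii), the matrix $M_{U,B}$ has at most $2|U|+t+2r=O(t)$ nonzero entries. There are $N^{O(t)}$ choices for $Z$, $B$ and the positions of these entries. Regard the entries as variables. By (\ref{factor}), points $x,y\in Z$ are at distance $1$ exactly when $M_{x,B}\adj(M_B)M_{y,B}^{T}=0$. These are at most $N^2$ polynomials of degree at most $r+1$. By Theorem \ref{T:RBG}, there are $N^{O(t)}$ possibilities for $F(Z)$.

\emph{Pairs outside $Z$.} As $q\le t$, there are $N^{O(t)}$ choices for $q$ and the sizes $y_i=|Y_i|$. By (\ref{g}), the number of ways to choose the sets $Y_i$ and the unit pairs inside them is at most
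$$
N!\prod_i\frac{g(y_i)}{y_i!}\le N!\,\mu^{-(N-|Z|)/4}2^{6N}\le N!\,\mu^{-N/4}2^{6N}N^{O(t)} .
$$

\emph{The remaining pairs.} If $z\in Z$ and $\Gamma(z)$ meets $Y_i$, then $\Gamma(z)$ contains all but at most two points of $Y_i$. So the number of such pairs $(z,i)$ is at most $\mu^{-1}\sum_{z\in Z}D_z\le2|Z|+t=O(t)$. These pairs and their exceptional points can be listed in $N^{O(t)}$ ways.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{sec3}

\subsection{Reduction to point sets in a random graph}\label{s3.1}

We say that a point set $X$ \emph{occurs} in a graph $G$ if some injection $X\to V(G)$ maps all edges of $F(X)$ to non-edges. Subsets of an occurring set also occur. Clearly, $G$ has an induced $s$-vertex subgraph isomorphic to a distance graph in $\R^d$ if and only if some $s$-point subset of $\R^d$ occurs in $G$.

In the next statement $m$ is a real parameter. The abbreviation ``whp'' means with probability tending to $1$ as $m\to\infty$, uniformly in $d$.

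\begin{theorem}\label{T:random}
There are absolute constants $\gamma_1,K_1>0$ with the following property. Let $4\le d\le2^{\gamma_1m}$. Put $n=[2^{m-12}]$ if $d=4$, and $n=[m^{1/4}2^{m-12}]$ otherwise. Then whp every $X\subset\R^d$ occurring in $G\sim G(n,1/2)$ satisfies
$$
|X|<dm\quad(d\text{ even}),\qquad |X|<(d-1)m+K_1m^{1/3}+d\quad(d\text{ odd}).
$$
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{T:main}]
For $m=s/(2[d/2])$ we have $m\ge\gamma^{-1}\log s$. So, if $\gamma$ is small, $m$ is large and $d\le s\le2^{\gamma m}$. We also require $\gamma\le\min(\gamma_1/2,1/50)$. For even $d$, apply Theorem \ref{T:random} with this $m$. For odd $d$, apply it with
$$
m'=m-\frac{K_1m^{1/3}}{d-1}-2\ge \frac m2 .
$$
In both cases an $s$-point subset of $\R^d$ occurs in $G$ with probability less than $1/2$. The same is true for $\bar G$. Hence $R_D(s,s,d)>n$, which gives (\ref{main}).
\end{proof}

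We now prove Theorem \ref{T:random}, assuming throughout that $m$ is large. We first establish four properties of $G$. Put $K=8K_0+2$.

\begin{claim}\label{C:rich}
If $\gamma_1$ is small enough, then whp the following holds. Suppose that $X$ occurs in $G$, $|X|\le2^{2\gamma_1m}$, and $|X|/\rk X\ge m-\delta$, where $0\le\delta\le m/2$. Then some special circle contains at least $2m-K\delta$ points of $X$.
\end{claim}

\begin{proof}
Fix $N\le2^{2\gamma_1m}$, $r$ and $t$ with $\mu=N/r\ge m/2$. For $\gamma_1\le1/(16K_0)$ we have $N^{K_0t}\le2^{\mu t/4}$. By Theorem \ref{T:tool}(a,c), the probability that a balanced set with these parameters occurs is at most
$$
\bigl(n\mu^{-1/4}2^{10-\mu}\bigr)^N2^{-\mu t/4}\le2^{-N}\,2^{(m-\mu)N-\mu t/4}.
$$
For each $N$ there are at most $N^3$ possible pairs $(r,t)$, and $\sum_{N\ge m/2}N^32^{-N}=o(1)$. So whp every occurring balanced set in this range satisfies $\mu t/N<4(m-\mu)$.

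A nonempty subset of $X$ with the largest ratio of size to rank is balanced and has $\mu\ge m-\delta$. By Theorem \ref{T:tool}(b), it has at least $2\mu-8K_0(m-\mu)\ge2m-K\delta$ points on a special circle.
\end{proof}

We will repeatedly use the identity $my-y^2/2=m(2m-y)-(2m-y)^2/2$. By (\ref{g}), for $y\ge m$ the expected number of $y$-sets that induce in $G$ a graph with components of order at most $4$ is at most
\begin{equation}\label{circle}
\binom ny g(y)2^{-\binom y2}\le2^{my-y^2/2-y}\le2^{m(2m-y)-y}.
\end{equation}
A point is \emph{attached} to a circle $C$ if it lies outside $C\cup C^*$.

\begin{claim}\label{C:attached}
Whp the following holds. Suppose that $X$ occurs in $G$ and has exactly $y=2m-x\ge1.5m$ points on a special circle $C$. Then $x>0$, and fewer than $x+6x^2/m\le4x$ points of $X$ are attached to $C$.
\end{claim}

\begin{proof}
Summing (\ref{circle}) over $y\ge2m$ excludes $x\le0$. Let $0<x\le m/2$ and $z=\lceil x+6x^2/m\rceil$. An attached point has at most two neighbours in $G$ among the $y$ points. So the expected number of configurations with $z$ attached points is at most
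$$
2^{mx-y}\bigl(ny^22^{-y}\bigr)^z\le2^{mx-y-z(m-x-3\log m)} .
$$
Since $m-x-3\log m\ge m/3$, we have
$$
z(m-x-3\log m)\ge mx+x^2-3x\log m\ge mx-3\log^2m .
$$
It remains to sum $2^{-y+3\log^2m}$ over $y\ge1.5m$.
\end{proof}

The other two properties are needed only in bounded dimension.

\begin{claim}\label{C:crude}
For fixed $d$, whp every occurring $X\subset\R^d$ with $N\ge m$ points has $f(X)\le mN+(2d+2)N\log N$.
\end{claim}

\begin{proof}
As in \cite{AK}, Theorem \ref{T:RBG} shows that there are at most $N^{2dN}$ labelled graphs $F(X)$. Since $n\le N2^m$, the probability of a violation for a given $N$ is at most $N^{-N}$.
\end{proof}

We need the following two results.

\begin{theorem}\label{T:stab}
{\rm(a) (Erd\H os, Frankl, R\"odl \cite{EFR})} Let $H$ be a fixed graph of chromatic number $p+1$. Every $H$-free graph on $N$ vertices can be made $K_{p+1}$-free by deleting $o(N^2)$ edges.

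{\rm(b) (F\"uredi \cite{Fu})} A $K_{p+1}$-free graph with $N$ vertices and at least $\frac{p-1}{2p}N^2-b$ edges can be made $p$-partite by deleting at most $b$ edges.
\end{theorem}

The next claim is a version of the stability arguments of \cite{EP,Sw}. For us it matters that $\eps$ does not depend on the dimension. From now on $\eps=10^{-5}$.

\begin{claim}\label{C:parts}
Fix $p\ge2$ and $d\in\{2p,2p+1\}$. Whp, for every occurring $X\subset\R^d$ with $|X|\ge(2p-\eps)m$, there are circles $C_1,\dots,C_p$, each passing through three points of $X$, and disjoint sets $A_1,\dots,A_p\subseteq X$ such that
$$
|A_i|\ge1.98m,\qquad A_i\cup C_i\subseteq C_j^*\quad(i\ne j).
$$
Moreover, at most $3\eps m^2$ edges of $F(X)$ join different sets $A_i$.
\end{claim}

\begin{proof}
We may assume that $|X|=N=\lceil(2p-\eps)m\rceil$. Since $mN-N^2/(2p)\le\eps m^2$, Claim \ref{C:crude} shows that $X$ has at least $\frac{p-1}{2p}N^2-(\eps+o(1))m^2$ unit pairs. A distance graph in $\R^d$ contains no complete $(p+1)$-partite graph with parts of size $3$ (see \cite{E60} or \cite[Proposition 2]{KRT}). By Theorem \ref{T:stab}, there is a partition $X=A_1\cup\dots\cup A_p$ with at least $\frac{p-1}{2p}N^2-3\eps m^2$ unit pairs between different parts.

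Call a non-unit pair between different parts \emph{bad}. The total number of pairs between different parts is
$$
\frac{p-1}{2p}N^2-\frac12\sum_i\Bigl(|A_i|-\frac Np\Bigr)^2 .
$$
Hence there are at most $3\eps m^2$ bad pairs, and $|A_i|\ge N/p-\sqrt{6\eps}\,m\ge1.99m$.

Choose a random triple in each part, independently. A given point is chosen with probability at most $2/m$. The expected number of bad pairs with both ends chosen is at most $12\eps$, and with one end chosen at most $12\eps m$. So for some choice there are no pairs of the first kind and at most $24\eps m$ of the second. Delete the unchosen ends of the latter from the sets $A_i$.

Each triple lies on a unit sphere, so it determines a circle $C_i$. By Proposition \ref{P:geom}(d), $A_i\subseteq C_j^*$ for all $i\ne j$. In particular, every point of $C_i$ is at distance $1$ from the $j$th triple, whence $C_i\subseteq C_j^*$.
\end{proof}

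\subsection{Case of large $d$}\label{s3.2}

Let $d>4K$, of either parity. We show that Claims \ref{C:rich} and \ref{C:attached} force $|X|<dm$.

Suppose that a set $X\subset\R^d$ of size $\lceil dm\rceil\le2^{2\gamma_1m}$ occurs. Its rank is at most $d+2$, so Claim \ref{C:rich} applies with $\delta=2m/d$. Let $C$ be a special circle containing the largest number of points of $X$, say $2m-x$. Then $x\le2Km/d\le m/2$.

By Claim \ref{C:attached}, $x>0$ and the set $X'=X\cap(C\cup C^*)$ has more than $dm-4x$ points. By Proposition \ref{P:geom}(d), $X'$ lies on a sphere of radius $1/\sqrt2$, so $\rk X'\le d$. Now Claim \ref{C:rich} with $\delta=4x/d$ gives a special circle containing at least $2m-4Kx/d>2m-x$ points of $X$. This contradicts the choice of $C$.

\subsection{Case of small even $d$}\label{s3.3}

Let $4\le d=2k\le4K$, and suppose that a set $X\subset\R^d$ of size $N=\lceil dm\rceil$ occurs. Apply Claim \ref{C:parts} with $p=k$. Let $C_i$ have centre $o_i$ and radius $\rho_i$, and let it lie in the plane $o_i+P_i$.

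By Proposition \ref{P:geom}(d), the subspaces $P_i$ are mutually orthogonal, and $o_j-o_i\perp P_i$ for all $i,j$. So every difference of two centres is orthogonal to all $P_i$. These subspaces span $\R^d$, hence the circles are concentric. It follows that $\rho_i^2+\rho_j^2=1$ for $i\ne j$, and that $\bigcap_{j\ne i}C_j^*=C_i$. Consequently $y_i=|X\cap C_i|\ge1.98m$, and every point of $X$ outside the circles is attached to at least two of them.

If $k\ge3$, all the circles are special and (\ref{circle}) applies to each of them. If $k=2$, we use only that a distance graph on a circle has maximum degree at most $2$. Such a graph has an orientation with outdegrees at most $1$, so there are at most $(y+1)^y\le y!\,2^{6y}$ of them on $y$ labelled vertices. Since $n\le2^{m-12}$ in this case, the bound (\ref{circle}) holds for these graphs too.

Each point outside the circles contributes to the expected number of configurations a factor of at most $nk^2N^42^{-3.9m}\le2^{-m-1}$. All the conditions concern disjoint sets of vertex pairs. So for given $y_1,\dots,y_k$ the expected number is at most
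$$
2^{-(m+1)(N-\sum y_i)}\prod_{i=1}^k2^{m(2m-y_i)-y_i}=2^{m(dm-N)-N}\le2^{-N}.
$$
There are at most $N^k$ choices of the $y_i$. Thus whp no such $X$ occurs.

\subsection{Case of odd $d$}\label{s3.4}

Let $d=2k+1$. We use two classical bounds.

\begin{theorem}\label{T:units}
{\rm(a) (Erd\H os, Pach \cite{EP})} For fixed $k\ge2$, any $N$ points of $\R^{2k+1}$ form at most $\frac{k-1}{2k}N^2+O_k(N^{4/3})$ unit pairs.

{\rm(b) (Clarkson et al.\ \cite{CEGSW})} Any $N$ points of a two-dimensional sphere form $O(N^{4/3})$ unit pairs.
\end{theorem}

Put $h=\lceil24K^2/\eps\rceil$. If $k\le h$, then Theorem \ref{T:units}(a) and Claim \ref{C:crude} show that an occurring set of size $N$ has $N\le2km+O(N^{1/3})$, hence $N\le2km+O(m^{1/3})$. If $d\ge m$, then $dm\le(d-1)m+d$ and Section \ref{s3.2} applies.

So let $k>h$ and $d<m$. Suppose that a set $X\subset\R^d$ of size $N=\lceil2km+K_1m^{1/3}\rceil\le m^2$ occurs. The implied constants below do not depend on $K_1$.

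\medskip
\emph{Finding the circles.} We construct sets $X=X_k\supset X_{k-1}\supset\dots\supset X_h$ such that $X_j$ lies in a subspace of dimension $2j+1$ and
$$
|X_j|\ge2jm-\sum_{i=j+1}^k\frac{24K^2m}{i^2}\ge(2j-\eps)m .
$$
Suppose that $X_j$ is given and $j>h$. As $\rk X_j\le2j+3$, Claim \ref{C:rich} applies with $\delta=2m/j$. It gives a special circle $C_j$ containing $2m-x_j$ points of $X_j$, where $x_j\le2Km/j$. Put $X_{j-1}=X_j\cap C_j^*$. The dimension drops by $2$. By Claim \ref{C:attached}, we lose at most $2m+6x_j^2/m\le2m+24K^2m/j^2$ points, as required.

Place the origin at the centre of $C_k$, and let $S$ be the sphere $|x|^2=1/2$. Two points of $S$ are at distance $1$ exactly when they are orthogonal. We have $X_{k-1}\subset S$, and a circle with three points on $S$ lies on $S$. So $C_j=S\cap P_j$ for mutually orthogonal two-dimensional subspaces $P_{h+1},\dots,P_k$. The set $X_h$ lies in their orthogonal complement $U$, which has dimension $2h+1$.

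Apply Claim \ref{C:parts} to $X_h\subset U$ with $p=h$. The resulting circles lie on $S$, so their linear spans are mutually orthogonal. Choose two-dimensional subspaces $P_1,\dots,P_h$ of these spans, and let $\ell_0$ be the line in $U$ orthogonal to all of them. Then $A_i\subset P_i\oplus\ell_0$. For $i\ne j$, no point of $A_i\setminus P_i$ is orthogonal to a point of $A_j\setminus P_j$. Hence $|A_i\setminus P_i|\,|A_j\setminus P_j|\le3\eps m^2$. After renumbering, $|A_i\setminus P_i|\le0.01m$ for $2\le i\le h$.

Put $V=P_1\oplus\ell_0$, so that $\R^d=V\oplus P_2\oplus\dots\oplus P_k$. From now on let
$$
Y_1=X\cap S\cap V,\qquad C_i=S\cap P_i,\quad Y_i=X\cap C_i\quad(2\le i\le k).
$$
All the sets $Y_i$ have at least $1.9m$ points. Since $h$ is an absolute constant, $|Y_i|\ge2m-O(m/i)$ for all $i\ge2$. By Claim \ref{C:attached}, for these $i$ we have $|Y_i|<2m$, and only $O(m/i)$ points of $X$ are attached to $C_i$.

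\medskip
\emph{The other points.} Take a great circle of $S\cap V$ containing the largest number of points of $Y_1$. Let $\ell\subset V$ be the line orthogonal to it. Any other great circle of $S\cap V$ contains at most $|Y_1|/2+1$ points of $Y_1$. Put $Z_1=\emptyset$ and
$$
Z_i=\bigl(X\cap S\cap(P_i\oplus\ell)\bigr)\setminus(Y_1\cup Y_i)\qquad(2\le i\le k).
$$
(The spheres $S\cap(P_i\oplus\ell)$ are those of a weak Lenz configuration in the sense of Swanepoel \cite{Sw}.) All the sets $Y_i,Z_i$ are pairwise disjoint. The points of $Z_i$ are attached to $C_i$, so $z_i=|Z_i|=O(m/i)$. Therefore
\begin{equation}\label{zsum}
\sum_i\bigl(z_i^{4/3}+z_i\log m\bigr)=O(m^{4/3}+m\log^2m)=O(m^{4/3}).
\end{equation}

Let $z\in X$ lie in none of these sets. It is attached to some $C_i$, since otherwise $z\in Y_1$. If it is attached to two circles, then $\Gamma(z)$ contains all but at most four points of the corresponding two sets $Y_i$. Suppose that it is attached only to $C_i$. Then $z\in S\cap(P_i\oplus V)$, and its projection $u$ to $V$ is not in $\ell$. So $\Gamma(z)$ contains all but at most two points of $Y_i$, as well as the set $Y_1\setminus u^\perp$ of size at least $|Y_1|/2-1$.

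The set $Y_1\cap u^\perp$ either has at most two points, or consists of two non-parallel points and all points of $Y_1$ that form a linearly dependent triple with them. Thus the sets $Y_i$ and the family of dependent triples in $Y_1$ determine a list of $m^{O(1)}$ subsets of $\bigcup Y_i$, each of size at least $2.8m$, such that every such $\Gamma(z)$ contains a member of the list.

\medskip
\emph{Counting.} Fix the sizes $y_i=|Y_i|$ and $z_i$, and put $v_i=y_i+z_i$. We bound the expected number of structures in $G$ of the kind just described.

By Theorems \ref{T:RBG} and \ref{T:units}(b), there are $2^{O(v^{4/3})}$ labelled distance graphs with $v$ vertices on a two-dimensional sphere. By Theorem \ref{T:RBG}, there are $v^{O(v)}$ possible families of dependent triples among $v$ vectors of $\R^3$. So $Y_1$, together with its dependent triples, contributes a factor of at most
$$
n^{v_1}2^{-\binom{v_1}2+O(v_1^{4/3})}\le2^{m(2m-v_1)-v_1+O(m^{4/3})}.
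$$
Here we used that $O(v_1^{4/3})-(2m-v_1)^2/2\le O(m^{4/3})$. For $i\ge2$, by (\ref{g}), the pair $(Y_i,Z_i)$ contributes at most
$$
n^{v_i}\,\frac{g(y_i)}{y_i!}\,y_i^{2z_i}\,2^{O(z_i^{4/3})}\,2^{-\binom{v_i}2}\le2^{m(2m-v_i)-v_i+O(z_i^{4/3}+z_i\log m)} .
$$
Each of the other $N-\sum v_i$ points contributes at most $n\,m^{O(1)}2^{-2.8m}\le2^{-m-1}$.

These conditions concern disjoint sets of vertex pairs. By (\ref{zsum}), the product of all the factors is at most
$$
2^{m(2km-N)-N+O(m^{4/3})}\le2^{-N},
$$
provided $K_1$ is large enough. The sizes can be chosen in at most $(N+1)^{2k}=2^{o(N)}$ ways. So whp no such $X$ occurs. This proves Theorem \ref{T:random}, and with it Theorem \ref{T:main}.

\section{Proof of Proposition \ref{P:sharp}}\label{sec4}

We find the parts of a Lenz configuration by a standard second moment argument.

\begin{claim}\label{C:second}
Let $a\to\infty$ and $\log n=(1/2+o(1))a$. Let $\mathcal H$ be a family of graphs on $\{1,\dots,a\}$, closed under isomorphism, with maximum degrees at most $\sqrt a$. Suppose that $E=\binom na|\mathcal H|2^{-\binom a2}\ge n$. Then, with probability tending to $1$, the graph $G(n,1/2)$ has at least $n^{0.05}$ disjoint vertex sets inducing members of $\mathcal H$.
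\end{claim}

\begin{proof}
Let $\xi$ be the number of $a$-sets inducing members of $\mathcal H$, so that $\mathbb E\xi=E$. Let $\eta$ be the number of ordered pairs of such sets that intersect, equal sets included. Pairs with $j$ common vertices, $1\le j\le0.9a$, contribute to $\mathbb E\eta$ at most
$$
E^2(a^2/n)^j2^{\binom j2}\le E^2n^{-(0.1-o(1))j}.
$$
By the degree bound, pairs with $a-i>0.9a$ common vertices contribute at most
$$
E\bigl(an(a+1)^{\sqrt a}2^{-0.9a}\bigr)^i\le E\,2^{-i}.
$$
Hence $\operatorname{Var}\xi\le\mathbb E\eta\le E^2n^{-0.1+o(1)}$. With probability tending to $1$ we have $\xi\ge E/2$ and $\eta\le E^2n^{-0.06}$. Tur\'an's theorem then gives at least $\xi^2/\eta\ge n^{0.05}$ disjoint sets.
\end{proof}

It is enough to consider the smallest $n$ allowed in Proposition \ref{P:sharp}. Put $k=[d/2]$. Then $\log n=(1+o(1))m$ and $k\le2^{m/50}=o(n^{0.05})$.

Let $d=4$. Take $a=\lceil2m\rceil$, and let $\mathcal H$ consist of the $a!/2$ paths. For large $\alpha'$ we have $E\ge2^a\ge n$, so there are two disjoint induced paths on $a$ vertices. Take concentric circles in orthogonal planes with radii $\rho_1,\rho_2>1/2$ and $\rho_1^2+\rho_2^2=1$. For all but countably many such pairs of radii, unit chords of both circles subtend irrational multiples of $\pi$. We can then place one path on each circle. This realizes the induced subgraph on their $2a\ge s$ vertices.

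Let $d\ge5$. Put $m_0=m$ for even $d$ and $m_0=m-\beta'm^{1/3}/d$ for odd $d$. Take $a=4\lceil m_0/2\rceil$, and let $\mathcal H$ consist of the disjoint unions of $a/4$ four-cycles. Then
$$
|\mathcal H|=\frac{a!}{8^{a/4}(a/4)!}\ge a!\,(2a)^{-a/4},\qquad E^{1/a}\ge\frac n2(2a)^{-1/4}2^{-a/2}\ge2
$$
for large $\alpha'$. Claim \ref{C:second} gives at least $n^{0.05}$ disjoint sets, each of which can be placed on a special circle as a union of inscribed squares. For even $d$, we place $k$ of them on the circles of the Lenz construction and obtain at least $2km=s$ vertices.

For odd $d$ we replace one circle by a two-dimensional sphere, as in \cite{EP}, and use the construction of Erd\H os, Hickerson and Pach \cite{EHP}. Put $a'=\lceil2m_0+\beta'm^{1/3}\rceil$ and $b=[(a'/3)^{1/3}]$. Consider the integer vectors
$$
(x,y,1),\quad 1\le x\le b,\ 1\le y\le2b^2,\qquad (u,-1,w),\quad1\le u\le b,\ 1\le w\le b^2 .
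$$
Join $(x,y,1)$ to $(u,-1,w)$ when $y=ux+w$, and scale all vectors to length $1/\sqrt2$. After adding isolated vertices, we get a distance graph on the sphere with $a'$ vertices, $b^4$ edges and maximum degree $b$.

Let $\mathcal H$ consist of all graphs isomorphic to its spanning subgraphs. Then $|\mathcal H|\ge2^{b^4}$, and
$$
\frac{\log E}{a'}\ge\log\frac n{a'}+\frac{b^4}{a'}-\frac{a'}2\ge\Omega(m^{1/3})-\frac{\beta'}2m^{1/3}-O(\log m)\ge1
$$
for small $\beta'$. By Claim \ref{C:second}, some $a'$-set induces a member of $\mathcal H$. It meets at most $a'$ of the disjoint sets found above, so we can choose $k-1$ of those sets that avoid it. Place them on $k-1$ mutually orthogonal special circles about the origin. Place the $a'$-set on the sphere of radius $1/\sqrt2$ in the remaining three dimensions. This realizes an induced subgraph with at least $2km_0+\beta'm^{1/3}\ge2km=s$ vertices, and the proposition follows.

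\end{document}
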